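\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\expe{\mathrm{e}}
\def\real{\mathbb{R}}
\def\io{\int_{\Omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Non-uniqueness in the stable phases\\ for forward-backward diffusion with hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The viscous regularization of a diffusion equation with bistable nonlinearity leads to Plotnikov's entropy solutions, whose phase boundaries obey a hysteresis law. The known examples of non-uniqueness involve the unstable phase. We show that uniqueness also fails within the stable phases, and that vanishing viscosity does not select a solution. For a class of piecewise linear and of smooth nonlinearities, we give one bounded stable initial datum whose viscous solutions have no limit, not even in the sense of distributions. They accumulate at uncountably many two-phase entropy solutions, and two of these tend for large times to equilibria with different constant pressures.
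\end{abstract}


\section{Introduction}\label{sec:intr}

We consider the forward-backward diffusion equation
\begin{equation}\label{fb}
u_t=\phi(u)_{xx}\quad\mbox{for }(x,t)\in\Omega\times(0,\infty),\quad \Omega=(0,1).
\end{equation}
The function $\phi$ increases on two half-lines, called the {\em stable phases}, and decreases on the interval between them, called the {\em unstable phase}. We think of $u$ as a mass density, measured from a reference value, and of $\phi(u)$ as a pressure. Equation~\eqref{fb} is ill-posed. The usual way to give it a meaning is to let $\ve\to0$ in the viscous equation of Novick-Cohen and Pego \cite{np},
\begin{equation}\label{visc}
u_t=v_{xx},\qquad v=\phi(u)+\ve u_t,
\end{equation}
with boundary and initial conditions
\begin{equation}\label{bc}
v_x(0,t)=v_x(1,t)=0,\qquad u(x,0)=u_0(x).
\end{equation}
Under a non-degeneracy condition on $\phi$, Plotnikov \cite{plot} proved that subsequences converge to measure-valued solutions of \eqref{fb} which satisfy a family of entropy inequalities; see also \cite{skr}. These inequalities encode hysteresis: an interface between the stable phases can move only when the pressure equals a local extremum of $\phi$, see \cite{ep}. Two basic questions arise. Is the entropy solution unique? Does the whole family of viscous solutions converge?

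If the unstable phase is present in the data, Terracina \cite{ter} showed that the first answer is negative. The case of main interest is that of {\em two-phase solutions}, which take values only in the stable phases (see \cite{lm}), and there the available results are positive. Mascia, Terracina, and Tesei \cite{mtt} proved uniqueness and local existence for one regular interface and piecewise linear $\phi$. Smarrazzo \cite{sma} obtained global two-phase solutions as viscous limits for a restricted class of data. When the two stable branches are parallel lines, the limit problem is a heat equation with a relay under the time derivative, and uniqueness follows from Hilpert's inequality \cite{hilp,vis}. In this setting, Helmers and Herrmann \cite{hh1,hh2} proved the convergence of a lattice regularization for single-interface data; the bilinear viscous model is studied in \cite{hj}. To our knowledge, both questions have remained open for general data in the stable phases.

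We answer both in the negative. For the limit $t\to\infty$, we follow the long-time analysis by Gavioli and Krej\v c\'{\i} \cite{gk} of an isolated porous medium with hysteresis. They show that finite dissipation makes the pressure uniform in space and freezes the hysteresis memory, so that the final state depends on the history. A similar effect appears at every level of our construction, a self-similar cascade. The relaxation of one level leaves a single piece of memory: a thin layer of one phase has either survived or collapsed. If the stable branches have very different slopes, this memory changes the storage capacity seen by the next, larger level. We arrange the data so that each layer survives precisely when the preceding one collapses. There is no smallest layer, and hence both alternating patterns are possible. Viscosity cuts off the cascade at a level whose parity keeps changing as $\ve\to0$.

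As in \cite{gk}, the main tools are Hilpert's test with a Heaviside function and the energy balance combined with the Poincar\'e inequality. No theorem of \cite{gk} is invoked, and its convexity estimate is not needed. Non-uniqueness caused by the parity of an infinite cascade is known for linear transport equations, see Depauw \cite{dep}, and so is the related lack of selection by vanishing diffusion, see Colombo, Crippa, and Sorella \cite{ccs}. There the cascade is imposed by a time-dependent coefficient. Here it has to be generated by the initial datum alone.

Section~\ref{sec:stat} contains the hypotheses, the initial datum, and the main Theorem~\ref{main}. Estimates for the viscous solutions are derived in Sections~\ref{sec:unif} and \ref{sec:pres}. The two steps of the cascade are carried out in Sections~\ref{sec:surv} and \ref{sec:coll}. We identify the cluster points as $\ve\to0$ in Section~\ref{sec:lim}, and their equilibria in Section~\ref{sec:asym}.


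\section{Statement of the problem}\label{sec:stat}

For $\kappa>1$ we introduce the piecewise linear function
$$
\phi_\kappa(s)=\begin{cases}(s+2)/\kappa&\mbox{for } s\le-2,\\ -2-s&\mbox{for }-2\le s\le-1,\\ s&\mbox{for } s\ge-1.\end{cases}
$$

\begin{hypothesis}\label{hyp}
The function $\phi:\real\to\real$ is Lipschitz continuous with constant at most $2$. It is strictly increasing on $(-\infty,-2]$ and on $[-1,\infty)$, strictly decreasing on $[-2,-1]$, and
$$
\phi(-2)=\phi(0)=0,\qquad \phi(-1)=-1,\qquad \sup_{\real}|\phi-\phi_\kappa|\le1/\kappa.
$$
\end{hypothesis}

The hypothesis is satisfied by $\phi_\kappa$ itself, and by $C^\infty$ functions obtained by rounding its two corners. We call $(-\infty,-2]$ the {\em soft phase\/} and $[-1,\infty)$ the {\em stiff phase}. The inverses of $\phi$ on these half-lines are denoted by $\beta_1$ and $\beta_2$, respectively. We write $z^\pm=\max\{\pm z,0\}$.

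\begin{definition}\label{dsol}
A function $u\in L^\infty(\Omega\times(0,\infty))$ is a {\em two-phase entropy solution\/} with datum $u_0$ if $u\notin(-2,-1)$ a.\,e., the pressure $v=\phi(u)$ satisfies $v_x\in L^2(\Omega\times(0,\infty))$, and
\begin{equation}\label{entr}
\int_0^\infty\!\!\io\big(G(u)\psi_t-g(v)v_x\psi_x-g'(v)v_x^2\psi\big)\dd x\dd t+\io G(u_0)\psi(x,0)\dd x\ge0
\end{equation}
for all non-decreasing $g\in C^1(\real)$ and all $0\le\psi\in C^1_c(\overline\Omega\times[0,\infty))$, where $G'=g\circ\phi$.
\end{definition}

These are Plotnikov's entropy inequalities for a solution with neither unstable phase nor phase mixtures. The choices $g=\pm1$ give the weak form of \eqref{fb} with conditions \eqref{bc}.

To define the datum, we put $q=\kappa^{1/216}$ and
\begin{equation}\label{par}
\lambda=q^{10},\quad m=q^{16},\quad w=q^{-200},\quad \delta=q^{-3},\quad h=q^{-5},\quad \theta_0=q^{-22}.
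\end{equation}
Thus $\kappa w=m$ and $m\theta_0=h/q$. No attempt has been made to optimize the exponents. For $n\ge1$ let $r_n=\lambda^{-n}$, and set
\begin{equation}\label{dat}
u_0=\begin{cases}
-1/2&\mbox{on } D_n=(\delta r_n,3\delta r_n),\\
-2-\kappa\theta_0&\mbox{on } S_n=[r_n,(1+w)r_n],\\
h/q&\mbox{on } P_n=(qr_n,2qr_n),\\
0&\mbox{elsewhere in }\Omega.
\end{cases}
\end{equation}
For large $q$ these intervals are disjoint. The datum takes four values, all in the interior of the stable phases, and it is soft exactly on the {\em layers\/} $S_n$. We call $D_n$ a {\em deficit\/} and $P_n$ a {\em surplus}. The masses are
\begin{equation}\label{mass}
\int_{D_n}u_0^-\dd x=\delta r_n,\qquad \int_{P_n}u_0^+\dd x=hr_n,\qquad \int_{S_n}u_0^-\dd x\le\frac{2h}{q}\,r_n .
\end{equation}

\begin{theorem}\label{main}
There exists $\kappa_0$ with the following property. Let Hypothesis~\ref{hyp} hold with $\kappa\ge\kappa_0$, and let $u^\ve$ be the solution of \eqref{visc}--\eqref{bc} with datum \eqref{dat}.
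\begin{enumerate}
\item[{\rm(i)}] Put $\ve_N=wr_N^2/q$ for $N\ge1$, and let $t\ge q^{-17}$. If $N$ is even, then $u^{\ve_N}(\cdot,t)\ge-1$ on $S_1$. If $N$ is odd, then $u^{\ve_N}(\cdot,t)<-2$ on at least two thirds of $S_1$. The family $u^\ve$ has no limit in the sense of distributions as $\ve\to0$.
\item[{\rm(ii)}] Every sequence $\ve\to0$ has a subsequence along which $u^\ve$ converges in $L^p(\Omega\times(0,T))$, for all finite $p$ and $T$, to a two-phase entropy solution $u$. This solution attains $u_0$ in $L^1(\Omega)$. Up to a null set, it is soft exactly on
\begin{equation}\label{relay}
I(t)=\Big\{x\in\bigcup_nS_n:\ \int_0^tv^+(x,s)\dd s=0\Big\},
\end{equation}
and each $I(t)\cap S_n$ is an interval, possibly empty. Uncountably many different solutions are obtained in this way.
\item[{\rm(iii)}] As $t\to\infty$, each of these solutions converges in $L^p(\Omega)$, for all finite $p$, to an equilibrium $\bar u$ with constant pressure $\bar v=\phi(\bar u)$. A limit of $u^{\ve_N}$ along even $N$ and a limit along odd $N$ have different values of $\bar v$.
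\end{enumerate}
\end{theorem}

Formula \eqref{relay} is the relay law with thresholds $-1$ and $0$. A point leaves the soft phase when its pressure first exceeds $0$. It never returns, since the pressure never drops below $-1$. Uniqueness therefore also fails for the Stefan problem with hysteresis associated with \eqref{fb}. By an even reflection, the accumulation point of the layers can be placed inside the domain. By adding variables on which nothing depends, we get the same example on cylinders in every space dimension.

The datum has infinitely many interfaces, so there is no conflict with \cite{mtt}. The construction also needs very unequal slopes. It does not decide the two questions for a symmetric nonlinearity such as $s^3-s$, nor for data with finitely many interfaces.

In what follows, $C$ denotes absolute constants, independent in particular of $q$, $\phi$, $\ve$, and $n$. We always assume that $q$ is larger than a suitable absolute constant.


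\section{Uniform bounds}\label{sec:unif}

Until the end of Section~\ref{sec:coll}, $(u,v)$ is the viscous solution. Let $J=(1-\ve\partial_x^2)^{-1}$ with Neumann boundary conditions. This operator is symmetric and preserves order and constants. Problem \eqref{visc}--\eqref{bc} is equivalent to
\begin{equation}\label{ode}
\ve u_t=v-\phi(u),\qquad v=J\phi(u),\qquad u(\cdot,0)=u_0.
\end{equation}
This is an ordinary differential equation in $L^\infty(\Omega)$ with a Lipschitz right-hand side. It has a unique global solution, which depends continuously on $\ve>0$ and conserves $\io u\dd x$. The function $v$ is continuous, and we choose the representative of $u$ which satisfies \eqref{ode} for every $x$. It is continuous on each $S_n\times[0,\infty)$.

For $k\in\real$ put
$$
G_k^+(s)=|\{\sigma<s:\phi(\sigma)>k\}|,\qquad G_k^-(s)=|\{\sigma>s:\phi(\sigma)<k\}|.
$$
Note that $G_0^\pm(s)=s^\pm$. Let $H$ be the Heaviside function with $H(0)=0$. Since $u_t$ has the sign of $v-\phi(u)$, we have almost everywhere
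$$
\partial_tG_k^+(u)=H(\phi(u)-k)u_t\le H(v-k)u_t=H(v-k)v_{xx}.
$$
This is the viscous form of Hilpert's inequality with a constant comparison state. We multiply by $0\le\psi\in W^{1,2}(\Omega)$, approximate $H$ by non-decreasing Lipschitz functions, and integrate by parts. Together with the symmetric argument for $G_k^-$, this gives
\begin{equation}\label{hil}
\frac{\dd}{\dd t}\io G_k^\pm(u)\psi\dd x\le-\io\big((v-k)^\pm\big)_x\psi_x\dd x.
\end{equation}
We use $\psi=1$ with $G^+_{\phi(1/2)}(s)=(s-1/2)^+$ and with $G^-_{-1}(s)=(s-\beta_1(-1))^-$. Both vanish at $u_0$, and therefore
\begin{equation}\label{bds}
-\kappa-3\le\beta_1(-1)\le u\le\tfrac12,\qquad |\phi(u)|\le1,\qquad |v|\le1.
\end{equation}
Since $v\ge\phi(-1)$, the constant $-1$ is a subsolution of the scalar equation in \eqref{ode}. Hence a stiff point remains stiff:
\begin{equation}\label{stiff}
u(x,s)\ge-1\ \Longrightarrow\ u(x,t)\ge-1\ \mbox{ for all } t\ge s.
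\end{equation}
The function $\Phi(s)=\int_0^s\phi(\sigma)\dd\sigma$ satisfies $0\le\Phi(u)\le|u|$, and the energy balance reads
\begin{equation}\label{ene}
\partial_t\Phi(u)+v_x^2+\ve u_t^2=\tfrac12(v^2)_{xx}.
\end{equation}
We shall also use the time integral $W(x,t)=\int_0^tv(x,s)\dd s$ of the pressure, for which
\begin{equation}\label{W}
W_{xx}=u-u_0,\qquad W_x(0,t)=0,\qquad W=\int_0^t\phi(u)\dd s+\ve(u-u_0).
\end{equation}

The equations are invariant under the change of $(x,t,\ve)$ into $(x/r_n,t/r_n^2,\ve/r_n^2)$, which leaves the values of $u$ and $v$ unchanged and divides $W$ by $r_n^2$. We refer to the new variables as {\em $n$-units}, and keep the same symbols for the rescaled objects. In these units $\Omega=(0,\lambda^n)$, and the $n$-th layer is
$$
S:=S_n=[1,1+w].
$$
All propositions in Sections~\ref{sec:pres}--\ref{sec:coll} are stated in $n$-units for a fixed $n\ge1$, under the standing assumption
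\begin{equation}\label{eps}
\ve\le w/q.
\end{equation}
For the viscosity $\ve_N$ of Theorem~\ref{main}, this assumption holds for all $n\le N$. The letter $\rho$ stands for one of the two lengths $1$ and $\lambda$, the second being allowed only if $n\ge2$.


\section{Estimates of the pressure}\label{sec:pres}

We first check that remote parts of the datum have little influence.

\begin{proposition}\label{ploc}
Let $0\le y\le3\rho$. For $t\le q\rho^2$ we have
\begin{gather}
\int_0^{3\rho}u^+(x,t)\dd x\le\frac{Ch\rho}{\lambda},\qquad
\int_0^tv^+(y,s)\dd s\le\frac{Cq^{1/2}h\rho^2}{\lambda},\label{e1}\\
\int_0^tv^-(y,s)\dd s\le Cq^{1/2}\delta\rho^2.\label{e2}
\end{gather}
For $t\le q^3\rho^2$ we have
\begin{gather}
\int_0^{3\rho}u^+(x,t)\dd x\le Ch\rho,\qquad
\int_0^tv^+(y,s)\dd s\le Cq^{3/2}h\rho^2,\label{e3}\\
\int_0^{3\rho}u^-(x,t)\dd x\le C\delta\rho.\label{e4}
\end{gather}
\end{proposition}

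\begin{proof}
Let $3\rho\le\ell\le|\Omega|$, and let $\psi$ be $\ell$ times the Neumann Green function of $1-\ell^2\partial_x^2$ with pole $y$. By the method of images,
$$
\tfrac12\expe^{-|x-y|/\ell}\le\psi(x)\le C\expe^{-|x-y|/\ell}.
$$
Since $\ve\le\ell^2/2$, we have $(1-\ve\partial_x^2)(2\psi)\ge\psi$, and thus $J\psi\le2\psi$. Furthermore, $v^\pm\le J(\phi(u)^\pm)\le2J(u^\pm)$. Inequality \eqref{hil} with $k=0$ yields
$$
\frac{\dd}{\dd t}\io u^\pm\psi\dd x+\frac1\ell v^\pm(y,t)\le\frac1{\ell^2}\io v^\pm\psi\dd x\le\frac4{\ell^2}\io u^\pm\psi\dd x.
$$
By Gronwall's lemma, for $t\le\ell^2$,
$$
\int_0^\ell u^\pm(x,t)\dd x+\frac1\ell\int_0^tv^\pm(y,s)\dd s\le C\io u_0^\pm\expe^{-x/\ell}\dd x.
$$
We take $\ell=q^{1/2}\rho$ or $\ell=q^{3/2}\rho$ and use \eqref{mass}. The level of size $\rho\lambda^i$, $i\ge1$, lies in $x\ge\delta\rho\lambda^i$. All these levels together contribute at most
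$$
C\rho\sum_{i\ge1}\lambda^i\exp(-q^{-9/2}\lambda^i)\le h\rho/\lambda.
$$
The other levels contain negative mass at most $C\delta\rho$ and positive mass at most $Ch\rho$. For $\ell=q^{1/2}\rho$, the surplus of size $\rho$ has weight at most $\expe^{-\sqrt q}\le1/\lambda$, and the smaller surpluses have total mass at most $Ch\rho/\lambda$. This proves all the estimates.
\end{proof}

For $\theta\in[\theta_0,1/2]$ we abbreviate $\Gamma_\theta=G^+_{-\theta}$. This function is non-negative, non-decreasing, and $1$-Lipschitz. By Hypothesis~\ref{hyp} we have $|\kappa\phi(s)-s-2|\le1$ for $s\le-2$, and $|\phi(s)-s|\le1/\kappa$ for $s\ge-1$. It follows that
\begin{equation}\label{Gam}
\begin{aligned}
\Gamma_\theta(s)&\le\kappa(\phi(s)+\theta)^++2&&\mbox{for } s\le-2,\\
\kappa\theta-1\le\Gamma_\theta(s)&\le\kappa\theta+4&&\mbox{for }-2\le s\le1/2,\\
0\le\Gamma_\theta(s)-\Gamma_\theta(-1)&\le s^++2\theta&&\mbox{for } s\ge-1.
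\end{aligned}
\end{equation}
We describe the state of the layer by the quantities
$$
M_\theta(t)=\frac1{m\theta}\int_S\Gamma_\theta(u(x,t))\dd x,\qquad f(t)=\frac1w\,|\{x\in S:u(x,t)\ge-2\}|.
$$
As $m=\kappa w$, the second line of \eqref{Gam} gives
\begin{equation}\label{frac}
f(t)\le\tfrac43M_\theta(t).
\end{equation}
The layer is called {\em intact\/} at time $t$ if $M_\theta(t)\le1/4$ for some $\theta\in[\theta_0,1/2]$. In this case $f(t)\le1/3$. We further put
$$
E(t)=\int_Su^-\dd x,\qquad \pi(t)=\frac1w\int_S\phi(u)\dd x,\qquad \omega(t)=\frac1w\int_S|\phi(u)-\pi(t)|\dd x.
$$
The next statement says that the pressure in an intact layer is almost uniform, and that its time integral cannot become very negative.

\begin{proposition}\label{puni}
Let $S$ be intact on $[0,t^*]$, where $t^*\le q^3\rho^2$. Then
\begin{gather}
\int_0^{t^*}\omega(t)\dd t\le Cq^{-27},\label{osc}\\
\frac1w\int_SW(x,t)\dd x\ge-C\delta\rho\Big(\frac{t^*}{m}+\frac1q\Big)\quad\mbox{for } t\le t^*.\label{dir}
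\end{gather}
\end{proposition}

\begin{proof}
Note that $t^*\le q^{23}$. Assume first that $\ve\le w^{3/2}$. We test \eqref{ene} with a cut-off function equal to $1$ on $[0,2]$ and to $0$ for $x\ge3$, and obtain
$$
\int_0^{t^*}\!\!\int_0^2(v_x^2+\ve u_t^2)\dd x\dd t\le C(1+t^*).
$$
Since $\phi(u)=v-\ve u_t$, the Poincar\'e inequality on $S$ gives
$$
\omega\le2w^{1/2}\|v_x\|_{L^2(S)}+2(\ve/w)^{1/2}\|\ve^{1/2}u_t\|_{L^2(S)}.
$$
The integral of $\omega$ is thus at most $Cw^{1/4}q^{23}=Cq^{-27}$.

Assume now that $\ve>w^{3/2}$. By \eqref{bds} and \eqref{W} we have $|W_x|\le Cm$ on $S$. For $x,x'\in S$ put $z=u(x,\cdot)-u(x',\cdot)$. Then $z(0)=0$ and
$$
\Big|\ve z(t)+\int_0^t\big(\phi(u(x,s))-\phi(u(x',s))\big)\dd s\Big|=|W(x,t)-W(x',t)|\le Cmw.
$$
As long as $u\le-2$ on $S$, the integrand has the sign of $z$. Comparing the time $t$ with the last zero of $z$ before $t$, we get
$$
|z(t)|\le Cmw/\ve\le C\kappa q^{-100}.
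$$
Suppose that $\max_Su$ reaches $-2$ for the first time at some $t\le t^*$. At that time $\Gamma_\theta(u)\ge\kappa\theta-1-C\kappa q^{-100}$ on all of $S$ for every $\theta\in[\theta_0,1/2]$, and $S$ is not intact. So this does not happen. Consequently $\omega\le Cq^{-100}+2/\kappa$ on $[0,t^*]$, and \eqref{osc} holds again.

At soft points we have $\phi(u)^-\le u^-/\kappa$. These points fill at least two thirds of $S$, so that $\frac23\pi^-\le\omega+E/m$. We average the last identity of \eqref{W} over $S$ and use $u_0<0$ and \eqref{eps}:
$$
\frac1w\int_SW(x,t)\dd x\ge-\frac32\int_0^t\Big(\omega+\frac Em\Big)\dd s-\frac{E(t)}q.
$$
Now \eqref{dir} follows from \eqref{e4} and \eqref{osc}.
\end{proof}


\section{Survival of a layer}\label{sec:surv}

In this section we show that $S_n$ survives if the preceding layer takes up only a small part of the deficit $D_n$. In $n$-units, the condition is
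\begin{equation}\label{A}
\frac1q\int_0^q\!\!\int_{S_{n+1}}u^-\dd x\dd t\le\frac\delta q.
\end{equation}
We begin with a bound for the growth of $M_\theta$. It expresses that a layer at pressure $-\theta$ is protected against any surplus much smaller than $m\theta$.

\begin{proposition}\label{pprot}
Let $\theta\in[\theta_0,1/2]$, $X\in\{3,\lambda/2\}$, and $0\le s\le t$. Then
\begin{equation}\label{prot}
\begin{aligned}
M_\theta(t)\le M_\theta(s)&+\frac C{m\theta}\Big(\int_0^Xu^+(x,s)\dd x+\frac1X\sup_{y\le X}\int_0^tv^+(y,\tau)\dd\tau\Big)\\
&+\frac Cm\Big(X+\frac tX\Big)+\frac C\lambda.
\end{aligned}
\end{equation}
If $n=1$, then moreover
\begin{equation}\label{prot1}
M_\theta(t)\le M_\theta(s)+\frac{Ch}{m\theta}+\frac{C\lambda}m+\frac C\lambda.
\end{equation}
\end{proposition}

\begin{proof}
Put $F=\Gamma_\theta(u)$ on the layers and $F=\Gamma_\theta(u)-\Gamma_\theta(-1)$ elsewhere. By \eqref{stiff} and \eqref{Gam}, $F$ is non-negative, and $F\le u^++2\theta$ outside the layers. The layers contained in $(0,X)$ are the $S_i$ with $i\ge n$. The integral of $F$ over those with $i>n$ is at most $Cm\theta/\lambda$.

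Choose a smooth $\psi$ with values in $[0,1]$ such that $\psi=1$ on $[0,2X/3]$, $\psi=0$ for $x\ge X$, and $|\psi''|\le C/X^2$. From \eqref{hil} we get
$$
\io F(x,t)\psi\dd x\le\io F(x,s)\psi\dd x+\frac C{X^2}\int_s^t\!\!\int_0^X(v^++\theta)\dd x\dd\tau.
$$
Division by $m\theta$ gives \eqref{prot}. For $n=1$ we take $\psi=1$ instead, and use $|\Omega|=\lambda$ and $\io u^+\dd x\le\io u_0^+\dd x\le2h$.
\end{proof}

Next, we show that an intact layer absorbs a fixed part of the deficit of size $\rho$. This allows us to restart \eqref{prot} with a larger value of $\theta$.

\begin{proposition}\label{pabs}
Let \eqref{A} hold, let $S$ be intact on $[0,q\rho^2]$, and put $\theta=\delta\rho/(8m)$. Then there exists $s\in(0,q\rho^2)$ such that
\begin{equation}\label{rest}
M_\theta(s)\le2f(s)+Cq^{-8}.
\end{equation}
\end{proposition}

\begin{proof}
Put $t^*=q\rho^2$. Let $X=3$ if $\rho=1$, and $X=\lambda/2$ if $\rho=\lambda$. We define a non-increasing function $\psi\in C^1$ by $\psi=1$ on $[0,1]$ and
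$$
\psi''=\alpha\Big(\frac3X\mathbf 1_{(2X/3,X)}-\frac1w\mathbf 1_S\Big),\qquad \alpha=\Big(\frac{5X}6-1-\frac w2\Big)^{-1}\le\frac C\rho.
$$
Then $\psi=0$ for $x\ge X$, and $\psi\ge1-C\delta$ on the deficit $(\delta\rho,3\delta\rho)$. The positive mass of $u_0$ in $(0,X)$ is at most $Ch\rho/\lambda$, so that $\io\psi u_0\dd x\le-\frac9{10}\delta\rho$. By \eqref{W}, \eqref{e1}, and \eqref{dir}, for all $t\le t^*$,
\begin{equation}\label{trap}
\begin{aligned}
\io\psi u\dd x&=\io\psi u_0\dd x+\io\psi''W\dd x\\
&\le-\frac9{10}\delta\rho+\frac C\rho\Big(\frac{q^{1/2}h\rho^2}\lambda+\frac{\delta\rho^2}q\Big)\le-\frac45\delta\rho.
\end{aligned}
\end{equation}

We now locate this negative mass. Points outside the layers are stiff at all times. There $u\ge\phi(u)-1/\kappa$, and \eqref{W} with \eqref{e2} implies for $x\le X$ that
$$
\frac1{t^*}\int_0^{t^*}u\dd t\ge\frac{W(x,t^*)-2\ve}{t^*}-\frac1\kappa\ge-Cq^{-1/2}\delta.
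$$
These points contribute at least $-Cq^{-1/2}\delta\rho$ to the time average of the left-hand side of \eqref{trap}.

The layers $S_i$ with $i>n$ contribute at least $-C\delta\rho/q$. Indeed, \eqref{bds} gives $\int_{S_i}u^-\dd x\le2m\lambda^{n-i}$, and $m/\lambda^2=\delta/q$. This settles all $i>n$ if $\rho=\lambda$, and all $i>n+1$ if $\rho=1$. The remaining term is controlled by \eqref{A}.

Hence the time average of $E$ over $(0,t^*)$ is at least $\delta\rho/2$. As $E\le C\delta\rho$ by \eqref{e4}, the set where $E\ge\delta\rho/4$ has measure at least $t^*/C\ge1$. By \eqref{osc}, it contains a time $s$ with $\omega(s)\le Cq^{-27}$. The inequality $u^-\le\kappa\phi(u)^-+3$ yields
$$
\delta\rho/4\le E(s)\le m\big(\pi(s)^-+\omega(s)\big)+3w.
$$
Since $\theta\ge q^{-19}/8$, it follows that $\pi(s)\le-\theta$. The mean of $(\phi(u)+\theta)^+$ over $S$ at time $s$ is therefore at most $\omega(s)$. The first two lines of \eqref{Gam} now give
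$$
M_\theta(s)\le\frac{\kappa\omega(s)+2+(\kappa\theta+4)f(s)}{\kappa\theta},
$$
which implies \eqref{rest}.
\end{proof}

\begin{proposition}\label{psurv}
Let \eqref{A} hold. If $n=1$, then $S$ is intact for all $t\ge0$. If $n\ge2$, then $S$ is intact on $[0,q^3\lambda^2]$, and on this interval
\begin{equation}\label{out}
\frac1w\int_SW(x,t)\dd x\ge-q^{-1/2}h\lambda^2.
\end{equation}
\end{proposition}

\begin{proof}
We show in three steps that at each time in question we have $M_\theta\le Cq^{-1/2}$ for some admissible $\theta$. By \eqref{frac}, $f$ then obeys a bound of the same form.

First, $M_{\theta_0}(0)\le C/(\kappa\theta_0)$. We apply \eqref{prot} with $\theta=\theta_0$, $X=3$, and $s=0$, and we use \eqref{e1} with $\rho=1$. As $m\theta_0=h/q$, we get
$$
M_{\theta_0}(t)\le C\Big(\frac1{\kappa\theta_0}+\frac{q^{3/2}}\lambda+\frac qm\Big)\le Cq^{-1/2}\quad\mbox{for } t\le q.
$$

Second, Proposition~\ref{pabs} with $\rho=1$ gives a time $s_1<q$ with $M_{\theta_1}(s_1)\le Cq^{-1/2}$, where $m\theta_1=\delta/8$. If $n=1$, then \eqref{prot1} completes the proof. If $n\ge2$, we apply \eqref{prot} with $X=\lambda/2$, and \eqref{e1} with $\rho=\lambda$:
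$$
M_{\theta_1}(t)\le C\Big(q^{-1/2}+\frac{q^{1/2}h}\delta+\frac{q\lambda}m\Big)\le Cq^{-1/2}\quad\mbox{for } s_1\le t\le q\lambda^2.
$$

Third, Proposition~\ref{pabs} with $\rho=\lambda$ gives a time $s_2<q\lambda^2$ with $M_{\theta_2}(s_2)\le Cq^{-1/2}$, where $m\theta_2=\delta\lambda/8$. We apply \eqref{prot} with $X=\lambda/2$, and \eqref{e3} with $\rho=\lambda$:
$$
M_{\theta_2}(t)\le C\Big(q^{-1/2}+\frac{q^{3/2}h}\delta+\frac{q^3\lambda}m\Big)\le Cq^{-1/2}\quad\mbox{for } s_2\le t\le q^3\lambda^2.
$$

Finally, for $\rho=\lambda$ and $t^*=q^3\lambda^2$, the right-hand side of \eqref{dir} is at least $-Cq^{-3}\delta\lambda^2=-Ch\lambda^2/q$. This proves \eqref{out}.
\end{proof}


\section{Collapse of a layer}\label{sec:coll}

A surviving layer $S_{n+1}$ lies much closer to the deficit $D_n$ than $S_n$ does. It absorbs this deficit and leaves $S_n$ exposed to the surplus $P_n$.

\begin{proposition}\label{pcoll}
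Assume that the mean of $W(\cdot,t)$ over $S_{n+1}$ is at least $-q^{-1/2}h$ for all $t\le q^3$. Then $u\ge-1$ on $S\times[q^3,\infty)$.
\end{proposition}

\begin{proof}
Put $T=q^3$, $\sigma=q^{-5/2}$, and
$$
Y(x)=\int_0^T\expe^{-\sigma t}v(x,t)\dd t=\expe^{-\sigma T}W(x,T)+\sigma\int_0^T\expe^{-\sigma t}W(x,t)\dd t.
$$
The last expression is an average of $W$ in time. Hence there is a point $a\in S_{n+1}$ with $Y(a)\ge-q^{-1/2}h$. From \eqref{visc} we obtain
\begin{equation}\label{lap}
\begin{aligned}
Y''&=\expe^{-\sigma T}u(\cdot,T)-u_0+\sigma\int_0^T\expe^{-\sigma t}u\dd t,\\
Y&=\int_0^T\expe^{-\sigma t}\phi(u)\dd t+\ve Y''.
\end{aligned}
\end{equation}
We have $s\le\phi_\kappa(s)\le\phi(s)+1/\kappa$ for all $s$, and $\expe^{-\sigma T}=\expe^{-\sqrt q}\le1/\kappa$. With $\ell^2=(1+\ve\sigma)/\sigma$ it follows that
$$
-Y''+\frac Y{\ell^2}\ge\frac{u_0-2/\kappa}{1+\ve\sigma}.
$$
We use this inequality on $(a,X)$ with $X=\delta\lambda=q^7$. The Dirichlet Green function is
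$$
\mathcal G(x,y)=\ell\,\frac{\sinh\big((\min\{x,y\}-a)/\ell\big)\,\sinh\big((X-\max\{x,y\})/\ell\big)}{\sinh\big((X-a)/\ell\big)},
$$
and $0\le\mathcal G(x,y)\le\min\{x,y\}$. Fix $y\in S$. Since $a\le2/\lambda$ and $q^{5/4}\le\ell\le2q^{5/4}$, we have $\mathcal G(x,y)\ge1/2$ for $x\in P_n=(q,2q)$. In $(a,X)$, the datum is negative only on $S_{n+1}$, $D_n$, and $S$. By \eqref{mass},
$$
\int_a^X\mathcal G(x,y)u_0^-(x)\dd x\le3\delta^2+Ch/q\le Ch/q.
$$
Finally, $|Y(X)|\le1/\sigma$. The maximum principle gives
$$
Y(y)\ge\frac h3-\frac{Ch}q-\frac{4X}\kappa-q^{-1/2}h-\frac1\sigma\expe^{-(X-2)/\ell}\ge\frac h4.
$$
If $u(y,t)\le0$ held for all $t\le T$, then also $\phi(u(y,t))\le0$. Integrating \eqref{ode} at the point $y$ against $\expe^{-\sigma t}$, as in \eqref{lap}, we would get
$$
Y(y)\le\ve|u_0(y)|\le\frac wq(2+\kappa\theta_0)\le\frac{2h}{q^2},
$$
a contradiction. So $u(y,t)>0$ for some $t\le T$, and \eqref{stiff} completes the proof.
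\end{proof}

We can now prove Theorem~\ref{main}\,(i). Fix $N$ and let the viscosity be $\ve_N$.

We first claim that \eqref{A} holds for $n=N$, because viscosity prevents $S_{N+1}$ from reacting in time. In $N$-units we have $\ve=w/q$. At soft points $\phi(u)\le0$, and hence $\ve u_t\ge-v^-$. On $S_{N+1}$ this gives
$$
u^-\le u_0^-+\frac1\ve\int_0^tv^-\dd s.
$$
By \eqref{mass} and \eqref{e2}, for $t\le q$,
$$
\int_{S_{N+1}}u^-\dd x\le\frac{2h}{q\lambda}+\frac w\lambda\cdot\frac qw\cdot Cq^{1/2}\delta\le\frac\delta q,
$$
which proves the claim.

Assume next that \eqref{A} holds for some $n$ with $2\le n\le N$. Estimate \eqref{out}, written in $(n-1)$-units, is the hypothesis of Proposition~\ref{pcoll} for the index $n-1$. Thus $S_{n-1}$ is entirely stiff from the original time $q^3r_{n-1}^2$ on. If $n\ge3$, we pass to $(n-2)$-units. In these units, $\int_{S_{n-1}}u^-\dd x$ is at most $2m/\lambda$ before the time $q^3/\lambda^2$, and at most $w$ afterwards. Its average over $(0,q)$ is at most
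$$
2q^2m/\lambda^3+w\le3q^{-12}\le\delta/q.
$$
So \eqref{A} holds for $n-2$.

If $N$ is even, the induction reaches $n=2$. Then $u\ge-1$ on $S_1$ for all original times $t\ge q^3r_1^2=q^{-17}$. If $N$ is odd, the induction reaches $n=1$. Then $S_1$ is always intact by Proposition~\ref{psurv}, and $u<-2$ on at least two thirds of it. In the original variables, put
$$
R(\ve)=\frac1{|S_1|}\int_1^2\!\!\int_{S_1}u^\ve\dd x\dd t.
$$
Since $u^\ve\le1/2$, we have proved that
\begin{equation}\label{gap}
R(\ve_N)\ge-1\ \mbox{ for even } N,\qquad R(\ve_N)\le-\tfrac76\ \mbox{ for odd } N.
\end{equation}
The family $u^\ve$ is bounded, so that convergence in distributions would imply weak-star convergence in $L^\infty$. This is excluded by \eqref{gap}.


\section{Limit as $\ve\to0$}\label{sec:lim}

We return to the original variables and keep $q$ fixed. By \eqref{ene},
\begin{equation}\label{diss}
\int_0^\infty\!\!\io\big((v^\ve_x)^2+\ve(u^\ve_t)^2\big)\dd x\dd t\le\io\Phi(u_0)\dd x.
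\end{equation}
In particular, $v^\ve-\phi(u^\ve)=\ve u^\ve_t\to0$ in $L^2$. The functions
$$
Z^\ve(x,t)=\int_0^t(v^\ve)^+(x,s)\dd s
$$
are $1$-Lipschitz in $t$, and bounded in $W^{1,2}(\Omega)$ for bounded $t$. From any sequence $\ve\to0$ we can thus select a subsequence such that $Z^\ve\to Z$ locally uniformly, $u^\ve\to u$ weakly-star in $L^\infty$, and $v^\ve\to v$ weakly in $L^2(0,T;W^{1,2}(\Omega))$ for every $T$.

By \eqref{hil} with $k=0$ we have $Z^\ve_{xx}\ge(u^\ve)^+-u_0^+$ in distributions. Hence $Z(\cdot,t)$ is convex and non-negative on each $S_n$. Its zero set $I_n(t)$ in $S_n$ is an interval, which is non-increasing in $t$. Put $I(t)=\bigcup_nI_n(t)$. We claim that for every $t>0$,
\begin{equation}\label{pure}
\big|\{u^\ve(\cdot,t)<-1\}\setminus I(t)\big|\to0,\qquad \big|\{u^\ve(\cdot,t)\ge-2\}\cap I(t)\big|\to0.
\end{equation}

If $u^\ve(x,t)<-1$, then by \eqref{stiff} the point $x$ belongs to a layer, and $u^\ve(x,s)<-1$ for all $s\le t$. Hence $\phi(u^\ve(x,s))\le0$ and $Z^\ve(x,t)\le\ve\int_0^t|u^\ve_t(x,s)|\dd s$. By \eqref{diss}, the integral of $Z(\cdot,t)$ over $\{u^\ve(\cdot,t)<-1\}$ tends to $0$. This proves the first part of \eqref{pure}.

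For the second part, let $\zeta$ be a smooth function with compact support in the interior of $I_n(t)$. For $\eta>0$ put
$$
g(z)=\frac1{\eta-z}\ \mbox{ for } z\le0,\qquad g(z)=\frac1\eta+\frac z{\eta^2}\ \mbox{ for } z>0,
$$
and let $G_\eta$ be the primitive of $g\circ\phi$ which vanishes at $-2-\kappa\theta_0$. As for every non-decreasing function $g$, equation \eqref{ode} implies
\begin{equation}\label{gin}
g(\phi(u^\ve))u^\ve_t\le g(v^\ve)v^\ve_{xx}.
\end{equation}
We test \eqref{gin} with $\zeta^2$. Young's inequality and the identity $g(z)^2/g'(z)=(1+z^+/\eta)^2$ yield
$$
\io G_\eta(u^\ve(x,t))\zeta^2\dd x\le\int_0^t\!\!\io\zeta_x^2\big(1+(v^\ve)^+/\eta\big)^2\dd x\dd s.
$$
Since $Z(\cdot,t)=0$ on the support of $\zeta$, the right-hand side tends to $t\io\zeta_x^2\dd x$ as $\ve\to0$. The increasing functions $G_\eta$ are bounded below on the range \eqref{bds} uniformly in $\eta$, because $\phi(-2-\kappa\theta_0)<0$. On the other hand, $|\phi(s)|\le2|s+2|$ implies that $G_\eta(-2)\to\infty$ as $\eta\to0$. Letting first $\ve\to0$ and then $\eta\to0$, we see that the integral of $\zeta^2$ over $\{u^\ve(\cdot,t)\ge-2\}$ tends to $0$. As $\zeta$ is arbitrary and $\sum_n|S_n|<\infty$, this completes the proof of \eqref{pure}.

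It follows that $u\le-2$ for $x\in I(t)$ and $u\ge-1$ for $x\notin I(t)$, almost everywhere. By \eqref{visc} and \eqref{diss}, the family $u^\ve$ is relatively compact in $C([0,T];W^{1,2}(\Omega)^*)$. Therefore $\int_0^T\!\io u^\ve v^\ve\dd x\dd t\to\int_0^T\!\io uv\dd x\dd t$, and
$$
\int_0^T\!\!\io(u^\ve-u)\big(\phi(u^\ve)-\phi(u)\big)\dd x\dd t\to0.
$$
Outside a set whose measure tends to $0$, the values of $u^\ve$ and $u$ lie in the same stable phase, where $\phi$ is strictly increasing. Hence $u^\ve\to u$ in measure, and thus in $L^p(\Omega\times(0,T))$ for all finite $p$. In particular, $v^\ve\to v=\phi(u)$ strongly and $Z=\int_0^tv^+\dd s$, which gives \eqref{relay}. To obtain \eqref{entr}, we test \eqref{gin} with $\psi$ and use the weak lower semicontinuity of the term containing $g'(v^\ve)(v^\ve_x)^2$.

From now on, $u$ denotes the representative which is weakly continuous in time. To check the initial condition, consider an open interval on which $u_0$ is constant. We use \eqref{hil} with $k=\phi(u_0)$ and a smooth $\psi\ge0$ supported in this interval, and get
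$$
\io\big(G_k^+(u^\ve)-G_k^+(u_0)\big)\psi\dd x\le2t\io|\psi''|\dd x.
$$
In a layer, the expression in parentheses is at least $\min\{(u^\ve-u_0)^+,1\}$. Elsewhere it equals $(u^\ve-u_0)^+$ by \eqref{stiff}. Hence $(u^\ve(\cdot,t)-u_0)^+\to0$ in $L^1(\Omega)$ as $t\to0$, uniformly in $\ve$. By conservation of mass, the same holds for the negative part, and $u(\cdot,t)\to u_0$ in $L^1(\Omega)$.

Finally, the function $R$ in \eqref{gap} is continuous. Each value in $(-7/6,-1)$ is therefore attained along some sequence $\ve\to0$, and different values lead to different limits $u$. This proves Theorem~\ref{main}\,(ii).


\section{Asymptotics as $t\to\infty$}\label{sec:asym}

As in \cite{gk}, we first let the memory converge and then identify the pressure; related results for \eqref{fb} can be found in \cite{sma,st}. Let $u$ be one of the solutions from Section~\ref{sec:lim}. Its memory is monotone in time, and the sets $I(t)$ decrease to a set $I_\infty$.

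By \eqref{diss} and the Poincar\'e inequality, there are times $t_j\to\infty$, avoiding any given null set, such that $v(\cdot,t_j)$ converges uniformly to a constant $\bar v\ge-1$. Then $u(\cdot,t_j)$ converges in $L^1(\Omega)$ to the function
$$
\bar u=\beta_1(\bar v)\ \mbox{ on } I_\infty,\qquad \bar u=\beta_2(\bar v)\ \mbox{ on }\Omega\setminus I_\infty.
$$
The total mass is negative by \eqref{mass}, so that $\bar v\le0$. Conservation of mass gives
\begin{equation}\label{bal}
|I_\infty|\,\beta_1(\bar v)+(1-|I_\infty|)\,\beta_2(\bar v)=\io u_0\dd x.
\end{equation}

To obtain convergence for all times, put $b(x,t)=\beta_1(\bar v)$ for $x\in I(t)$, and $b(x,t)=\beta_2(\bar v)$ otherwise. Then $b(\cdot,t)\to\bar u$ in $L^1(\Omega)$, and for almost all $t$,
$$
\io G^+_{\bar v}(u)\dd x=G^+_{\bar v}(-1)\,(1-|I(t)|)+\io(u-b)^+\dd x.
$$
By \eqref{hil} and the strong convergence of $u^\ve$, the left-hand side is non-increasing outside a null set of times. The first term on the right converges, and the second tends to $0$ along $t_j$. Hence the second term tends to $0$ as $t\to\infty$ outside this null set. By \eqref{bal} we also have $\io(u-b)\dd x\to0$, and thus $u(\cdot,t)\to\bar u$ in $L^1(\Omega)$. Weak continuity in time removes the exceptional set, and \eqref{bds} gives convergence in every $L^p(\Omega)$ with $p<\infty$.

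It remains to compare the two parities. By part (i) and \eqref{pure}, a limit along odd $N$ has $|I_\infty|\ge\frac23wr_1$, whereas a limit along even $N$ has
$$
|I_\infty|\le\sum_{n\ge2}wr_n<\tfrac23wr_1.
$$
Since $\beta_1(\bar v)<\beta_2(\bar v)$, identity \eqref{bal} determines $|I_\infty|$ from $\bar v$. The two limit pressures are therefore different, and Theorem~\ref{main} is proved.


\end{document}
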